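\documentclass[letterpaper,10pt]{article}

\usepackage[letterpaper,left=1in,right=1in,top=1.5in,bottom=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
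\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\we}{\simeq}
\newcommand{\iso}{\cong}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Cyclic homology and Azumaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    \noindent
    We prove that an Azumaya algebra has the same cyclic, negative cyclic, and
    periodic cyclic homology as its center, over any ground ring, and the same
    $p$-adic topological cyclic homology at every prime $p$. For Hochschild
    homology this is a theorem of Corti\~nas--Weibel. For the cyclic theories it
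    was known after inverting the degree of the algebra. The main step is an
    \'etale local-global principle for negative cyclic homology with finite
    coefficients, which comes from the Postnikov filtration on Hochschild
    homology. We also show that over $\ZZ$ the isomorphism cannot be natural in
    the Azumaya algebra.

    \paragraph{Mathematics Subject Classification 2020.} 16E40 -- 16H05 -- 19D55.
\end{abstract}

\section{Introduction}

Let $k$ be a commutative ring, let $R$ be a commutative $k$-algebra, and let $A$
be an Azumaya $R$-algebra of degree $n$. Corti\~nas and Weibel proved in
1994 that $A$ and $R$ have the same Hochschild homology groups~\cite{cw}. The
isomorphism $\HH_*(A/k)\iso\HH_*(R/k)$ extends the reduced trace
$\Trd\colon A\rightarrow R$, and it can be obtained by descending the trace of a
matrix algebra along an \'etale cover. Cyclic homology groups are not \'etale
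sheaves in general, so this argument does not apply to them. The only evident
comparison map is the one induced by the inclusion $R\rightarrow A$, and on
Hochschild homology it corresponds to multiplication by $n$.

When $n$ is invertible, that map suffices. For cyclic homology this goes back
to~\cite{cw}. Tabuada and Van den Bergh show that the inclusion induces an
isomorphism on every $\ZZ[1/n]$-linear additive invariant, even over a non-affine
base~\cite{tvdb}. L\^e and Zuevsky show that it induces an equivalence of
cyclotomic spectra $\THH(R)\we\THH(A)$ when $n$ is a unit in
$R$~\cite[Theorem~3.3]{lz}. These results leave open the question of whether $A$
and $R$ have the same cyclic homology when $n$ is not invertible. The answer
cannot come from noncommutative motives, since the integral motives of $A$ and
$R$ can differ, as can their $K$-groups~\cite{tvdb}. We answer the question
affirmatively, with no hypothesis on $k$, $R$, or $A$.

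\begin{theorem}\label{thm:intro}
    Let $k$ be a commutative ring, $R$ a commutative $k$-algebra, and $A$ an
    Azumaya $R$-algebra.
    \begin{enumerate}
        \item[{\rm (a)}] There is an $S^1$-equivariant equivalence of
            $\HH(R/k)$-modules $\HH(A/k)\we\HH(R/k)$ which is the reduced trace
            in degree $0$. In particular, there are isomorphisms
            $$\HC_*(A/k)\iso\HC_*(R/k),\quad\HC^-_*(A/k)\iso\HC^-_*(R/k),\quad
            \HP_*(A/k)\iso\HP_*(R/k)$$
            compatible with the exact sequences relating these theories.
        \item[{\rm (b)}] For every prime $p$, there is an equivalence
            $\THH(A;\ZZ_p)\we\THH(R;\ZZ_p)$ of $\THH(R;\ZZ_p)$-modules in
            cyclotomic spectra. In particular, $A$ and $R$ have the same
            $p$-complete $\TC$, $\TC^-$, and $\TP$.
        \item[{\rm (c)}] More generally, for every dg $R$-algebra $B$ there are
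            equivalences
            $$\HH(A\otimes_RB/k)\we\HH(B/k)\quad\text{and}\quad
            \THH(A\otimes_RB;\ZZ_p)\we\THH(B;\ZZ_p).$$
            The first is $S^1$-equivariant, the second is cyclotomic, and both
            are natural in $B$.
    \end{enumerate}
\end{theorem}

Every Azumaya algebra is a base change of one whose center is smooth over $\ZZ$,
and the theorem reduces to that case. There, part (a) follows from a divisibility
statement: the Chern character of the free module $A$ is divisible by $n$ in
$\HC^-_0(A/\ZZ)$. The class of $A$ in $K_0(A)$ is divisible by $n$ \'etale locally,
but usually not globally. Proposition~\ref{prop:localglobal} says that in negative
cyclic homology local divisibility implies global divisibility. To prove it, we
filter $\HC^-$ using the Postnikov filtration on $\HH$, as
in~\cite[Section~3]{antieau}, and show that modulo $p^e$ the resulting spectral
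sequence is linear for a power of Frobenius. The model for this step is the
Frobenius-linearity of the de Rham differential, which is used in the same way in
the proof of the Cartier isomorphism~\cite[Theorem~7.2]{katz}.

\begin{remark}\label{rem:intro}
    \begin{enumerate}
        \item[(i)] The equivalences depend on a choice, and in part (a) this is
            unavoidable. Proposition~\ref{prop:unnatural} gives an $R$-algebra
            automorphism of $\M_n(R)$ which acts nontrivially on
            $\HC_2(\M_n(R)/\ZZ)$.
        \item[(ii)] Hochschild homology is derived in the statement of the
            theorem. Part (a) also holds for the classical Hochschild complex,
            formed with underived tensor products, whether or not $R$ is flat
            over $k$. See Remark~\ref{rem:classical}.
        \item[(iii)] Hesselholt, Larsen, and Lindenstrauss study the analogous
            $p$-adic question for division algebras over local fields, by way of
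            maximal orders which are not Azumaya~\cite{hll}. The formulation of
            part (b) in terms of cyclotomic modules follows theirs. We do not
            know whether part (b) holds before completion, and we make no claim
            about Azumaya algebras on non-affine schemes.
    \end{enumerate}
\end{remark}

\paragraph{Outline.} Section~\ref{sec:background} collects the standard facts
about Azumaya algebras and base change that we use. Section~\ref{sec:smooth}
treats centers which are smooth over $\ZZ$ and contains the new arguments. The
general statement is deduced from this case in Section~\ref{sec:general}.

\paragraph{Conventions and notation.} Rings are unital. For a dg $k$-algebra $B$,
we regard $\HH(B/k)$ as an object of $\D(k)^{BS^1}$, the derived
$\infty$-category of complexes with $S^1$-action. Its homotopy orbits, homotopy
fixed points, and Tate construction are $\HC(B/k)$, $\HC^-(B/k)$, and $\HP(B/k)$.
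See~\cite{hoyois} for the comparison with the mixed complexes of~\cite{loday}.
{\em When $k=\ZZ$, we omit it from the notation.} We write $\pi_*$ for the
homology of a complex or the homotopy of a spectrum, and $X/m$ for the cofiber of
multiplication by $m$ on $X$. Cyclotomic spectra are those of~\cite{ns}, and
$(-;\ZZ_p)$ denotes $p$-completion. If $S$ is a commutative $R$-algebra, we put
$A_S=A\otimes_RS$.

\section{Background on Azumaya algebras}\label{sec:background}

An $R$-algebra $A$ is {\bf Azumaya} if it is a faithful finitely generated
projective $R$-module and the map $A\otimes_RA^\op\rightarrow\End_R(A)$ is an
isomorphism. It has {\bf degree} $n$ if it has constant rank $n^2$. In general,
$R$ is a finite product of rings over each of which $A$ has constant rank. If $A$
has degree $n$, there is a faithfully flat \'etale $R$-algebra $S$ with
$A_S\iso\M_n(S)$. The characteristic polynomial and the trace of matrices descend
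to the {\bf reduced characteristic polynomial} and the {\bf reduced trace} of
elements of $A$. Note that $\Trd(1)=n$. A reference for these facts is~\cite{ko}.

We will use the following base change formula. Let $R_0$ be a commutative ring
which is flat over $\ZZ$, and let $A_0$ be an Azumaya $R_0$-algebra. Let
$R_0\rightarrow R$ be a map to a commutative $k$-algebra, and let $B$ be a dg
$R$-algebra. Then there is an $S^1$-equivariant equivalence of $\HH(R/k)$-modules
\begin{equation}\label{eq:hhbase}
    \HH(A_0\otimes_{R_0}B/k)\we\HH(A_0)\otimes_{\HH(R_0)}\HH(B/k),
\end{equation}
natural in $B$. Indeed, it is the geometric realization of the equivalence of
cyclic objects
\begin{equation}\label{eq:levelwise}
    (A_0\otimes_{R_0}B)^{\otimes_k(\bullet+1)}\we
    A_0^{\otimes_\ZZ(\bullet+1)}\otimes_{R_0^{\otimes_\ZZ(\bullet+1)}}
    B^{\otimes_k(\bullet+1)},
\end{equation}
and geometric realization commutes with derived relative tensor products.
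Likewise, $\THH$ is a symmetric monoidal functor from ring spectra to cyclotomic
spectra~\cite[Section~IV.2]{ns} which preserves geometric realizations. This gives
a natural equivalence of $\THH(R)$-modules in cyclotomic spectra
\begin{equation}\label{eq:thhbase}
    \THH(A_0\otimes_{R_0}B)\we\THH(A_0)\otimes_{\THH(R_0)}\THH(B).
\end{equation}

The next lemma is the theorem of Corti\~nas--Weibel in the form we need. It says
nothing about circle actions.

\begin{lemma}\label{lem:cw}
    Let $R$ be a commutative ring which is flat over $\ZZ$, and let $A$ be an
    Azumaya $R$-algebra.
    \begin{enumerate}
        \item[{\rm (i)}] If $S$ is an \'etale $R$-algebra, then
            $S\otimes_R\HH_*(A)\rightarrow\HH_*(A_S)$ is an isomorphism.
        \item[{\rm (ii)}] The reduced trace $\HH_0(A)=A/[A,A]\rightarrow R$ is an
            isomorphism.
        \item[{\rm (iii)}] If $a\in A$ has reduced trace $1$, then the module maps
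            $\HH(R)\rightarrow\HH(A)$ and $\THH(R)\rightarrow\THH(A)$ which send
            $1$ to the class of $a$ are equivalences.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By the Weibel--Geller theorem~\cite{wg}, we have
    $\HH_*(S)\iso S\otimes_R\HH_*(R)$, which is flat over $\HH_*(R)$. So (i)
    follows from~\eqref{eq:hhbase}.

    By (i) and faithful flatness, it suffices to check (ii) and the first claim
    of (iii) when $A=\M_n(\ZZ)\otimes_\ZZ R$. Morita invariance says that
    $\HH(\M_n(\ZZ))$ is concentrated in degree $0$, where the trace identifies it
    with $\ZZ$. By~\eqref{eq:hhbase}, $\HH_*(A)$ is therefore a free
    $\HH_*(R)$-module on the class of the matrix unit $e_{11}$. Both claims
    follow.

    Finally, the cofiber $C$ of $\THH(R)\rightarrow\THH(A)$ is a connective
    $\THH(\ZZ)$-module. Since $\HH(-)\we\THH(-)\otimes_{\THH(\ZZ)}\ZZ$, we have
    just shown that $C\otimes_{\THH(\ZZ)}\ZZ\we 0$. As $\pi_0\THH(\ZZ)=\ZZ$, this
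    base change preserves the lowest nonzero homotopy group of a connective
    module. Hence $C\we 0$.
\end{proof}

\begin{lemma}\label{lem:model}
    Let $A$ be an Azumaya algebra over a commutative ring $R$. There are a smooth
    $\ZZ$-algebra $R_0$, an Azumaya $R_0$-algebra $A_0$, and a map
    $R_0\rightarrow R$ such that $A\iso A_0\otimes_{R_0}R$.
\end{lemma}

\begin{proof}
    A finite product of smooth $\ZZ$-algebras is smooth, so we may assume that $A$
    has degree $n$. Write the $R$-module $A$ as a summand of $R^N$. For a
    commutative ring $T$, let $X(T)$ be the set of pairs consisting of an
    idempotent $\varepsilon\in\M_N(T)$ of rank $n^2$ and a structure of Azumaya
    $T$-algebra on the module $\varepsilon T^N$. The algebra $A$ gives a point of
    $X(R)$. It suffices to show that $X$ is a smooth affine $\ZZ$-scheme, for then
    we can take $A_0$ to be the universal algebra.

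    The idempotents of rank $n^2$ form an affine scheme of finite type, carrying a
    universal projective module $P$. The pairs consisting of a map
    $P\otimes P\rightarrow P$ and a section of $P$ form a vector bundle over this
    scheme, and the axioms of an associative unital algebra cut out a closed
    subscheme. The Azumaya condition is the nonvanishing of the determinant of
    $P\otimes P^\op\rightarrow\End(P)$, which is a section of a line bundle. Thus
    $X$ is affine and of finite type.

    Let $T'\rightarrow T$ be a surjection with square-zero kernel, and take a point
    of $X(T)$. Its idempotent $\varepsilon$ lifts to an idempotent $\varepsilon'$.
    Its Azumaya algebra lifts to an Azumaya $T'$-algebra $A'$. Indeed, $\PGL_n$ is
    smooth, so the obstruction to lifting a $\PGL_n$-torsor lies in the second
    cohomology of a quasi-coherent sheaf on $\Spec T$, which vanishes. Now $A'$ and
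    $\varepsilon'(T')^N$ are projective lifts of the same $T$-module, so there is
    an isomorphism between them which lifts the identity. Transporting the algebra
    structure gives a lift of our point to $X(T')$. Hence $X$ is smooth.
\end{proof}

\section{The smooth case}\label{sec:smooth}

In this section, $R$ is a smooth $\ZZ$-algebra and $A$ is an Azumaya $R$-algebra.
All the invariants we consider preserve finite products of rings, so in the proofs
we assume that $A$ has degree $n$. We say that a class in $\HC^-_0(A)$ has reduced
trace $c$ if its image in $\HH_0(A)$ does. Let $\ch(A)\in\HC^-_0(A)$ be the image
of $1\in\HC^-_0(\ZZ)$ under the unit map $\ZZ\rightarrow A$. It has reduced trace
$n$.

\begin{theorem}\label{thm:smooth}
    There is a class $x\in\HC^-_0(A)$ of reduced trace $1$. Multiplication by $x$
    is an $S^1$-equivariant equivalence of $\HH(R)$-modules
    $\HH(R)\rightarrow\HH(A)$.
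\end{theorem}

\begin{proof}
    Choose a faithfully flat \'etale $R$-algebra $S$ and an isomorphism
    $A_S\iso\M_n(S)$. The unit map of $A_S$ factors through $\M_n(\ZZ)$. Since
    $\HH(\M_n(\ZZ))$ is concentrated in degree $0$, the trace identifies
    $\HC^-_0(\M_n(\ZZ))$ with $\ZZ$, and it sends $\ch(\M_n(\ZZ))$ to $n$.
    Therefore $\ch(A)$ becomes divisible by $n$ in $\HC^-_0(A_S)$, and so it
    vanishes in $\pi_0(\HC^-(A_S)/n)$. By Proposition~\ref{prop:localglobal} below,
    it vanishes in $\pi_0(\HC^-(A)/n)$. This means that $\ch(A)=nx$ for some
    $x\in\HC^-_0(A)$. As $R$ is torsion-free, $x$ has reduced trace $1$.

    The class $x$ is a map $\ZZ\rightarrow\HH(A)$ in $\D(\ZZ)^{BS^1}$, where $\ZZ$
    has the trivial action. It extends to a map of $\HH(R)$-modules
    $\HH(R)\rightarrow\HH(A)$ in $\D(\ZZ)^{BS^1}$. This is an equivalence on
    underlying complexes by Lemma~\ref{lem:cw}(iii), hence an equivalence.
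\end{proof}

It remains to establish the local-global principle.

\begin{proposition}\label{prop:localglobal}
    If $S$ is a faithfully flat \'etale $R$-algebra and $m\geq 1$, then
    $$\pi_*(\HC^-(A)/m)\rightarrow\pi_*(\HC^-(A_S)/m)$$
    is injective.
\end{proposition}

\begin{proof}
    We may assume that $m=p^e$ with $p$ prime and $e\geq 1$. Let $d$ bound the
    relative dimension of $R$ over $\ZZ$, and put $N=d+e-1$. Let $B$ be any of the
    four rings $R$, $S$, $A$, and $A_S$. By the Hochschild--Kostant--Rosenberg
    theorem~\cite[Theorem~3.4.4]{loday} and Lemma~\ref{lem:cw}, the group
    $\HH_t(B)$ is isomorphic to the module of $t$-forms on the center of $B$. In
    particular, it is torsion-free, and it vanishes unless $0\leq t\leq d$.

    {\em Step 1: a finite filtration.} We work in the $\infty$-category
    $\Fun(\ZZ^\op,\D(\ZZ))$ of filtered complexes with its Day convolution tensor
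    product. Put
    $$\F^\star(B)=(\tau_{\geq\star}\HH(B))^{hS^1}.$$
    The Whitehead tower and homotopy fixed points are lax symmetric monoidal
    functors. So $\F^\star(S)$ is a commutative algebra and $\F^\star(A_S)$ is a
    module over it, compatibly with the same structures for $R$ and $A$. Let
    $\Lambda^\star$ be the ring $\ZZ/p^e$ with its $p$-adic filtration, regarded as
    a commutative algebra in filtered complexes, and put
    $\G^\star(B)=\F^\star(B)\otimes\Lambda^\star$.

    The two factors are finite filtrations, with graded pieces in the ranges
    $[0,d]$ and $[0,e-1]$. Thus $\G^j(B)\we\HC^-(B)/p^e$ for $j\leq 0$ and
    $\G^j(B)\we 0$ for $j>N$, while
    $$\gr^j\G(B)\we\bigoplus_{\substack{t+i=j\\0\leq i<e}}
    \left(\HH_t(B)[t]\right)^{hS^1}/p.$$
    We get a spectral sequence
    $$\E_1^{j,q}(B)=\pi_q\gr^j\G(B)\Longrightarrow\pi_q(\HC^-(B)/p^e),\qquad
    d_r\colon\E_r^{j,q}\rightarrow\E_r^{j+r,q-1},$$
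    which is concentrated in $0\leq j\leq N$. In particular, $\E_{N+1}=\E_\infty$.
    Each page $\E_r(S)$ is a graded-commutative ring on which $d_r$ is a
    derivation, and $\E_r(A_S)$ is a differential graded module over it.

    The complex $(\HH_t(B)[t])^{hS^1}$ has homology $\HH_t(B)$ in degrees
    $t,t-2,t-4,\ldots$ and zero in other degrees. Since $\HH_t(B)$ is torsion-free,
    we find, naturally in $B$, that
    \begin{equation}\label{eq:e1}
        \E_1^{j,q}(B)\iso\bigoplus_t\HH_t(B)/p,
    \end{equation}
    where $t$ runs over the integers such that $0\leq j-t<e$ and $t-q$ is even and
    nonnegative. Write $\overline{R}=R/p$ and $\overline{S}=S/p$. Then
    $\E_1^{0,0}(S)=\overline{S}$, and this ring acts on each summand
    $\HH_t(A_S)/p$ of $\E_1(A_S)$ through the usual $S$-module structure on
    Hochschild homology.

    {\em Step 2: linearity over Frobenius.} No nonzero differential enters
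    filtration $0$, so the groups $\E_r^{0,0}(S)$ form a decreasing sequence of
    subrings of $\overline{S}$. If $f\in\E_r^{0,0}(S)$, then
    $$d_r(f^p)=pf^{p-1}d_r(f)=0,$$
    because every page is killed by $p$. Hence $f^p\in\E_{r+1}^{0,0}(S)$. It
    follows that the ring homomorphism
    $$\varphi\colon\overline{S}\rightarrow\overline{S},\qquad\varphi(f)=f^{p^N},$$
    takes values in the subring $\E_\infty^{0,0}(S)$ of permanent cycles. Let
    $\overline{S}$ act on every page $\E_r(A_S)$ through $\varphi$. By the Leibniz
    rule, the differentials are $\overline{S}$-linear, and each page is the
    homology of the preceding one as an $\overline{S}$-module. The same applies to
    $\overline{R}$ and $\E_r(A)$, with the same $N$. We obtain compatible maps of
    complexes
    $$c_r\colon\overline{S}\otimes_{\overline{R}}\E_r(A)\rightarrow\E_r(A_S).$$

    {\em Step 3: base change.} By~\eqref{eq:e1} and Lemma~\ref{lem:cw}(i), the map
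    $c_1$ is a direct sum of maps
    $$\overline{S}\otimes_{\overline{R}}\varphi_*M\rightarrow
    \varphi_*(\overline{S}\otimes_{\overline{R}}M),\qquad
    s\otimes z\mapsto s^{p^N}\otimes z,$$
    with $M=\HH_t(A)/p$. Such a map is the tensor product of $M$ with the iterated
    relative Frobenius
    $\overline{S}\otimes_{\overline{R},\varphi}\overline{R}\rightarrow\overline{S}$,
    which is an isomorphism because $\overline{S}$ is \'etale over $\overline{R}$.
    So $c_1$ is an isomorphism. Since $\overline{S}$ is flat over $\overline{R}$,
    induction shows that every $c_r$ is an isomorphism. By faithful flatness,
    $$\E_\infty(A)\rightarrow\overline{S}\otimes_{\overline{R}}\E_\infty(A)
    \iso\E_\infty(A_S)$$
    is injective. The filtrations on the abutments are finite, so the map of
    abutments is injective too.
\end{proof}

Next, we turn to topological Hochschild homology. It is unbounded, so the
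preceding argument does not apply to it. After $p$-completion, however, we can
write down a generator using Witt vectors.

\begin{theorem}\label{thm:cyclotomic}
    For every prime $p$, there is an equivalence
    $\THH(R;\ZZ_p)\rightarrow\THH(A;\ZZ_p)$ of $\THH(R;\ZZ_p)$-modules in
    cyclotomic spectra.
\end{theorem}

\begin{proof}
    For a ring $B$, let $\TR^r(B)=\THH(B)^{C_{p^{r-1}}}$ and
    $W_r(B)=\pi_0\TR^r(B)$, so that $W_1(B)=B/[B,B]$. There are commuting
    restriction and Frobenius maps $\Res,F\colon\TR^{r+1}\rightarrow\TR^r$ and a
    Verschiebung $V\colon\TR^r\rightarrow\TR^{r+1}$. Put $\TR=\lim_{\Res}\TR^r$. We
    use the following three facts.
    \begin{enumerate}
        \item[(1)] The fundamental cofiber sequence gives an exact sequence
            $$\pi_1\TR^{r+1}(B)\xrightarrow{\Res}\pi_1\TR^r(B)\rightarrow
            W_1(B)\xrightarrow{V^r}W_{r+1}(B)\xrightarrow{\Res}W_r(B)\rightarrow 0,$$
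            and $F^rV^r=p^r$ on $W_1(B)$~\cite[Sections~2 and~3]{hm}.
        \item[(2)] If $B$ is commutative, then $W_r(B)$ is the ring of $p$-typical
            Witt vectors of length $r$, compatibly with $\Res$, $F$, and
            $V$~\cite[Theorem~3.3]{hm}.
        \item[(3)] The $p$-completion of the fiber of $1-F$ on $\TR(B)$ is the
            spectrum of cyclotomic maps from the sphere spectrum to
            $\THH(B;\ZZ_p)$, compatibly with the projections to
            $\THH(B;\ZZ_p)$~\cite[Section~II.4]{ns}.
    \end{enumerate}

    Following~\cite{hesselholt}, we study $W_r(A)$ through ghost components. For
    $0\leq j<r$, put
    $$w_j=\Trd\circ F^j\circ\Res^{r-1-j}\colon W_r(A)\rightarrow R.$$
    By Lemma~\ref{lem:cw}(ii), $W_1(A)\iso R$ is torsion-free. Hence
    $w_r\circ V^r=p^r\Trd$ is injective on $W_1(A)$. By (1) and induction on $r$,
    an element of $W_r(A)$ is determined by its ghost components. Moreover, $V^r$
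    is injective, so $\Res$ is surjective on $\pi_1$. The Milnor sequence then
    gives $\pi_0\TR(A)\iso\lim_rW_r(A)$.

    For $a\in A$, let $[a]\in W_r(A)$ be the image of the Teichm\"uller
    representative of $t$ under the map $\ZZ[t]\rightarrow A$ which sends $t$ to
    $a$. By (2) and naturality, the elements $V^i[a]$ are compatible with
    restriction, and
    $$w_j(V^i[a])=\begin{cases}p^i\Trd(a^{p^{j-i}})&\text{if $j\geq i$,}\\
    0&\text{if $j<i$.}\end{cases}$$
    We claim that there are $a_0,a_1,\ldots\in A$ such that
    \begin{equation}\label{eq:ghost}
        \sum_{i=0}^jp^i\Trd(a_i^{p^{j-i}})=1\qquad\text{for all $j\geq 0$.}
    \end{equation}

    To see this, let $\Gamma\subseteq\prod_{j\geq 0}R$ be the image of the ghost
    map on the ring of Witt vectors of $R$. It consists of the sequences
    $(\sum_{i\leq j}p^ic_i^{p^{j-i}})_j$ with $c_i\in R$. It is a subring, and it
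    is stable under the map $v(g_0,g_1,\ldots)=(0,pg_0,pg_1,\ldots)$. Since $R$ is
    torsion-free, if $g\in\Gamma$ has $g_0=\cdots=g_{r-1}=0$, then $g_r\in p^rR$.

    For $a\in A$, the sequence $\gamma(a)=(\Trd(a^{p^j}))_j$ lies in $\Gamma$.
    Indeed, the components of the Witt vector $[z_1]+\cdots+[z_n]$ over
    $\ZZ[z_1,\ldots,z_n]$ are symmetric polynomials, and its ghost components are
    the power sums $\sum_lz_l^{p^j}$. Consider the ring homomorphism from symmetric
    polynomials to $R$ which carries $\prod_l(X-z_l)$ to the reduced characteristic
    polynomial of $a$. It sends $\sum_lz_l^{p^j}$ to $\Trd(a^{p^j})$, as one checks
    after splitting $A$. So it sends our Witt vector to one with ghost sequence
    $\gamma(a)$.

    Now suppose that $a_0,\ldots,a_{r-1}$ satisfy~\eqref{eq:ghost} for $j<r$. The
    sequence $g=(1,1,\ldots)-\sum_{i<r}v^i\gamma(a_i)$ lies in $\Gamma$, and its
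    first $r$ entries vanish. Thus $g_r=p^rc$ for some $c\in R$. The reduced trace
    is surjective, so we can choose $a_r$ with $\Trd(a_r)=c$. This proves the
    claim.

    The elements $\xi_r=\sum_{i<r}V^i[a_i]\in W_r(A)$ define a class
    $\xi\in\pi_0\TR(A)$. All of their ghost components are $1$. Since
    $w_j\circ F=w_{j+1}$, it follows that $F\xi_{r+1}=\xi_r$, so $F\xi=\xi$. Hence
    $\xi$ lifts to the fiber of $1-F$. By (3), we obtain a cyclotomic map from the
    sphere spectrum to $\THH(A;\ZZ_p)$ whose underlying class is that of $a_0$.
    Extend it to a map of $\THH(R;\ZZ_p)$-modules in cyclotomic spectra. Since
    $\Trd(a_0)=1$, the extension is an equivalence by Lemma~\ref{lem:cw}(iii).
\end{proof}

The class $x$ in Theorem~\ref{thm:smooth} was found by dividing by $n$, so its
construction involves a choice. The next result shows that no family of
isomorphisms $\HC_2(A)\iso\HC_2(R)$ is compatible with all isomorphisms of
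Azumaya $R$-algebras.

\begin{proposition}\label{prop:unnatural}
    Let $n\geq 3$, let $R$ be the coordinate ring of $\PGL_n$ over $\ZZ$, and let
    $\sigma$ be the universal $R$-algebra automorphism of $\M_n(R)$. Then $\sigma$
    acts nontrivially on $\HC_2(\M_n(R))$.
\end{proposition}

\begin{proof}
    We compute with the normalized $(b,B)$-complex~\cite[Section~2.1]{loday}. A
    chain of degree $2$ is a pair $(c_2,c_0)$ of Hochschild chains. The map
    $a_0\otimes a_1\otimes a_2\mapsto\tr(a_0\,da_1\,da_2)$ kills Hochschild
    boundaries, and it sends $B(a_0\otimes a_1)$ to $2\,d\tr(a_0\,da_1)$. Applying
    it to $c_2$ therefore defines a homomorphism
    $$\rho\colon\HC_2(\M_n(R))\rightarrow\Omega^2_{R/\ZZ}/d\Omega^1_{R/\ZZ}.$$
    For an idempotent $\varepsilon$, we have
    $b((1-2\varepsilon)\otimes\varepsilon\otimes\varepsilon)=-1\otimes\varepsilon
    =-B(\varepsilon)$. So
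    $z(\varepsilon)=((1-2\varepsilon)\otimes\varepsilon\otimes\varepsilon,\varepsilon)$
    is a cycle, and
    $\rho(z(\varepsilon))=-2\tr(\varepsilon\,d\varepsilon\,d\varepsilon)$. Now put
    $\varepsilon=\sigma(e_{11})$ and
    $\omega=\tr(\varepsilon\,d\varepsilon\,d\varepsilon)$. Since $\rho(z(e_{11}))=0$
    and $\sigma$ carries $z(e_{11})$ to $z(\varepsilon)$, it suffices to show that
    $2\omega$ is not exact.

    Zariski locally, $\sigma$ is conjugation by an invertible matrix $g$, which is
    unique up to a scalar. Put $\theta=g^{-1}dg$. Then $d\theta=-\theta^2$ and
    $d\varepsilon=g[\theta,e_{11}]g^{-1}$, which give
    $$\omega=-\sum_{j\neq 1}\theta_{1j}\wedge\theta_{j1}=d\theta_{11}.$$
    Rescaling $g$ by $\lambda$ adds the scalar matrix $\lambda^{-1}d\lambda$ to
    $\theta$. Hence the local forms $n\theta_{11}-\tr\theta$ glue to a form
    $\eta\in\Omega^1_{R/\ZZ}$, and $d\eta=n\omega$.

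    Suppose that $2\omega=d\beta$. Then $2\eta-n\beta$ is closed. The fundamental
    group of $\PGL_n(\CC)$ is finite, so $\mathrm{H}^1_{\mathrm{dR}}(\PGL_{n,\QQ})=0$
    by the comparison of algebraic de Rham and singular
    cohomology~\cite{grothendieck}. Thus $2\eta-n\beta$ is exact over $\QQ$. Pull it
    back along the map $\Gm\rightarrow\PGL_n$ given by
    $t\mapsto\mathrm{diag}(1,t,1,\ldots,1)$. The form $\eta$ pulls back to $-dt/t$.
    The coefficient of $dt/t$ in the pullback of $2\eta-n\beta$ is therefore
    $-2-nc$ for some integer $c$. This coefficient vanishes for an exact form,
    which is impossible as $n\geq 3$.
\end{proof}

\section{The general case}\label{sec:general}

Both arguments in Section~\ref{sec:smooth} use that $R$ is torsion-free, and the
first also uses that $\HH(R)$ is bounded. Their conclusions, on the other hand,
are equivalences of modules, and these are preserved by base change.

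\begin{proof}[Proof of Theorem~\ref{thm:intro}]
    By Lemma~\ref{lem:model}, we can write $A\iso A_0\otimes_{R_0}R$ with $R_0$
    smooth over $\ZZ$ and $A_0$ Azumaya over $R_0$. Theorem~\ref{thm:smooth}
    provides an $S^1$-equivariant equivalence of $\HH(R_0)$-modules
    $\HH(R_0)\we\HH(A_0)$, which sends $1$ to a class of reduced trace $1$. Fix one.
    For a dg $R$-algebra $B$, formula~\eqref{eq:hhbase} gives $S^1$-equivariant
    equivalences of $\HH(R/k)$-modules
    $$\HH(B/k)\we\HH(R_0)\otimes_{\HH(R_0)}\HH(B/k)
    \we\HH(A_0)\otimes_{\HH(R_0)}\HH(B/k)\we\HH(A\otimes_RB/k),$$
    natural in $B$. In the same way, Theorem~\ref{thm:cyclotomic} and the
    $p$-completion of~\eqref{eq:thhbase} give an equivalence
    $\THH(B;\ZZ_p)\we\THH(A\otimes_RB;\ZZ_p)$ of $\THH(R;\ZZ_p)$-modules in
    cyclotomic spectra, natural in $B$. This proves (c).

    Taking $B=R$ gives the equivalences in (a) and (b). In degree $0$, the first
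    one is an $R$-linear isomorphism $R\rightarrow A/[A,A]$ which sends $1$ to a
    class of reduced trace $1$, so its inverse is $\Trd$. The remaining assertions
    hold because $\HC$, $\HC^-$, $\HP$, and the exact sequences relating them are
    functors of a complex with $S^1$-action, while $\TC$, $\TC^-$, and $\TP$ are
    functors of a cyclotomic spectrum.
\end{proof}

\begin{remark}\label{rem:classical}
    Take $B=R$ in~\eqref{eq:levelwise} and form the tensor powers over $k$ without
    deriving them. The formula remains an isomorphism of cyclic modules. The
    relative tensor product in it still agrees with the derived one, since
    $A_0^{\otimes_\ZZ(j+1)}$ is projective over $R_0^{\otimes_\ZZ(j+1)}$. So
    \eqref{eq:hhbase} holds for the classical Hochschild complexes of $A$ and $R$
    over $k$, and the proof above gives Theorem~\ref{thm:intro}(a) for these
    complexes.
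\end{remark}

\begin{example}
    Let $X$ be a smooth affine variety of dimension $d\geq 1$ over an algebraically
    closed field $k$ of characteristic $p$. The ring $D_X$ of crystalline
    differential operators is an Azumaya algebra of degree $p^d$ over the
    coordinate ring of $T^*X^{(1)}$, the cotangent bundle of the Frobenius twist of
    $X$~\cite[Theorem~2.2.3]{bmr}. The inclusion of the center induces zero on
    Hochschild homology over $k$, and the comparison for $D_X$ in~\cite{tvdb}
    requires $p$ to be inverted. Theorem~\ref{thm:intro} gives
    $$\HC_*(D_X/k)\iso\HC_*(T^*X^{(1)}/k)\quad\text{and}\quad
    \TC(D_X;\ZZ_p)\we\TC(T^*X^{(1)};\ZZ_p).$$
    By~\cite[Theorem~1.1]{antieau}, the periodic cyclic homology of a smooth affine
    $k$-scheme has a complete exhaustive decreasing $\ZZ$-indexed filtration whose
    $j$th graded piece is the de Rham complex shifted by $2j$. Hence $\HP(D_X/k)$
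    has such a filtration, with graded pieces $\Omega^\bullet_{T^*X^{(1)}/k}[2j]$.
\end{example}

\end{document}
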